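# Sharp Generalization Bounds and Minimax Converses for Learning to Communicate over Additive Noise Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of learning a codebook of $m$ codewords in $\mathbb R^d$ and a Mahalanobis nearest neighbor decoder from $n$ samples of an unknown additive noise is studied. Weinberger bounded the generalization error of the error probability by $O(m\sqrt{d\log n/n})$, and asked for the correct dependence on $m$. The worst-case generalization error is determined here up to absolute constants for every $d\ne4$. Its order is $1/\sqrt n$ for $d\le2$, $\sqrt{m/n}$ for $d=3$, and $\sqrt{dm\log m/n}$ for $d\ge5$. For a suitable class of codebooks, no learning algorithm has an excess error of smaller order. A converse is also proved for learners that may use any codebook in the unit ball. For codes of bounded rate, it shows that the sample complexity of excess error $\varepsilon$ is $dm/\varepsilon^2$, up to powers of $\log m$.

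## I. Introduction

Consider the channel
$$Y=X+Z,$$
where the input $X\in\mathbb R^d$ is one of $m$ equally likely codewords, and the noise $Z$ is independent of $X$. The designer knows the noise distribution only through $n$ independent samples, and uses them to select a codebook and a nearest neighbor decoder.

Weinberger [1] formulated this as a distribution-free learning problem. By [1, Thm. 1], for $n\ge d+1$ and with probability at least $1-\delta$, the empirical and true error probabilities of every codebook and decoder differ by at most
$$4m\sqrt{\frac{2(d+1)\log\frac{en}{d+1}}{n}}+\sqrt{\frac{2\log(2/\delta)}{n}}.\tag{1}$$
The accompanying converse [1, Prop. 2] treats two codewords and has order $1/\sqrt n$. The dependence on the codebook size was left open, and is the subject of this paper.

### A. Contributions and Outline

1. **Section II, upper bound.** We replace the first term of (1) by $O(\sqrt{\Phi(m,d)/n})$, where
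$$\Phi(m,d):=\begin{cases}1,&d\le2,\\ m,&d=3,\\ dm\log m,&d\ge4.\end{cases}\tag{2}$$
The bound is smaller still for codebooks whose decision regions have few facets on average.

2. **Section II, lower bound.** This rate is optimal, jointly in $m$, $d$ and $n$, for every $d\ne4$. For a suitable class of codebooks it is also the minimax excess error over all algorithms. For $d=4$, a gap of $\sqrt{\log m}$ remains.

3. **Section III.** Suppose that the learner may use every codebook in the unit ball, as in [1, Prop. 2]. For $d\ge12$ and large $m$ and $n$, the worst-case excess error of any algorithm is
$$\Omega\left(\sqrt{\frac{d\,m^{1-12/d}}{n\log^3m}}\right).$$
At bounded rate, this matches the upper bound up to powers of $\log m$.

Section IV lists open problems. All proofs appear in the Appendix.

### B. Motivation and Context

A code of positive rate has exponentially many codewords, so the dependence on $m$ dominates the cost of training. In [1], a square-root dependence was proved only for a hinge-type surrogate loss, with bounded noise and codewords. The experiments there suggested a square-root dependence for the error probability as well. Our upper bound confirms this, up to $\sqrt{\log m}$, for every noise distribution. Our converses show that a substantially better dependence requires a very low dimension, or assumptions on the noise or the codebook.

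### C. Other Related Work

Tsvieli and Weinberger [2] learn a maximum margin decoder for a fixed codebook, with an estimation term of $\tilde O(m/\sqrt n)$. Guarantees for other models of learning channel codes and decoding metrics appear in [3], [4]. We know of no earlier improvement of (1), and of no converse for this problem that grows with $m$.

We rely on the Vapnik–Chervonenkis (VC) dimension of polyhedra. It was bounded from above by Blumer et al. [5] and Dobkin and Gunopulos [6], and from below by Csikós, Mustafa and Kupavskii [7]. Gunn and Kuncheva [8] realize a polyhedron as a Voronoi cell by reflecting a point in its facets. Anthony [9] combined [7] and [8] to show that nearest-prototype classifiers have VC dimension $\Theta(dm\log m)$ for $d\ge4$.

That argument produces one complicated cell, which carries only a $1/m$ share of the error probability. A converse for channel codes needs a constant fraction of the cells to be complicated in the same way. The two problems also have different answers: in the plane, the VC dimension of nearest-prototype classifiers grows with $m$, whereas (2) does not.

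Our reduction to hypothesis testing is Assouad's method [10]. The source coding analogue of Section III is the lower bound of Bartlett, Linder and Lugosi [11] for quantizer design.

### D. Main Notation Conventions

Logarithms are natural unless a base is shown. We write $[m]=\{1,\dots,m\}$, $a\wedge b=\min\{a,b\}$ and $\|x\|_S^2=x^TSx$. The extreme eigenvalues of $S$ are $\zeta_{\min}(S)$ and $\zeta_{\max}(S)$. The letter $c$ denotes a positive absolute constant whose value may change between occurrences, and $\asymp$ denotes equality up to such constants.

## II. Learning under an Error Probability Loss Function

### A. Problem Formulation

We use the model of [1]. A codebook $C=\{x_j\}_{j\in[m]}$ consists of $m\ge2$ distinct points of $\mathbb R^d$, and a decoder is specified by a positive definite matrix $S$. We say that $x_{j'}$ *beats* $x_j$ at the noise value $z$ if $x_j+z$ is strictly closer to $x_{j'}$ than to $x_j$, that is, if
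$$2\langle z,S(x_{j'}-x_j)\rangle>\|x_{j'}-x_j\|_S^2.\tag{3}$$
Let $V_j$ be the set of $z$ at which no codeword beats $x_j$. It is a closed polyhedron with the origin in its interior. We denote its number of facets by $k_j\in[m-1]$, and put $\bar k(C,S):=\frac1m\sum_jk_j$.

The error probability under a noise distribution $\mu$ is
$$\mathbf p_\mu(C,S):=1-\frac1m\sum_{j=1}^m\mu(V_j).\tag{4}$$
For samples $\boldsymbol Z\sim\mu^{\otimes n}$, the empirical error probability $\mathbf p_{\boldsymbol Z}$ is given by (4) with the empirical measure in place of $\mu$.

A learning algorithm, possibly randomized, maps $\boldsymbol Z$ to a pair $\hat H$ in a prescribed class $\mathcal C\times\mathcal S$. The minimax excess error is
$$\mathcal E_n(\mathcal C,\mathcal S):=\inf_{\hat H}\sup_\mu\Big\{\mathbb E\,\mathbf p_\mu(\hat H)-\inf_{H\in\mathcal C\times\mathcal S}\mathbf p_\mu(H)\Big\}.$$

### B. Generalization Error Bounds

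Let $v_d(k):=k$ for $d\le3$, and $v_d(k):=dk\log(ek)$ for $d\ge4$.

**Theorem 1.** *For every $\mu$, $n\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$, all pairs $(C,S)$ satisfy*
$$|\mathbf p_\mu(C,S)-\mathbf p_{\boldsymbol Z}(C,S)|\le c\sqrt{\frac{v_d(\bar k(C,S))}{n}}+\sqrt{\frac{\log(1/\delta)}{2n}}.$$
*Moreover, $v_d(\bar k(C,S))\le c\,\Phi(m,d)$ whenever $|C|=m$.*

*Proof outline and a comparison to (1).* The proof of (1) counts the joint behaviors of all $m^2$ pairwise decisions. Since (4) is an average, it suffices to control one polyhedron at a time, and standard VC bounds then apply. The bound of [5] is mentioned in the appendix of [1], but without this averaging step it gives no improvement.

*Codebook structure.* The quantity $\bar k$ may be evaluated after the codebook has been learned. In the plane it is at most $6$. Hence the number of samples needed to learn a two-dimensional constellation to a given additive accuracy does not grow with its size.

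For the converse, let $\underline\Phi(m,d):=\Phi(m,d)$ for $d\ne4$, and $\underline\Phi(m,4):=m$.

**Theorem 2.** *For every $d\ge1$ and $m\ge3$, there is a finite class $\mathcal C$ of codebooks of size $m$ in the unit ball such that, for all $n\ge1$,*
$$\mathcal E_n(\mathcal C,\{I_d\})\ge c\left(1\wedge\sqrt{\frac{\underline\Phi(m,d)}{n}}\right).$$

The excess error of empirical risk minimization (ERM) is at most twice the uniform deviation. Integrating the tail bound of Theorem 1 and applying Theorem 2 therefore gives the following.

**Corollary 3.** *For $d\ne4$, $m\ge3$ and $n\ge1$, with suprema over codebooks of size $m$ and classes of such codebooks,*
$$\sup_\mu\mathbb E\sup_{C,S}|\mathbf p_\mu(C,S)-\mathbf p_{\boldsymbol Z}(C,S)|\;\asymp\;\sup_{\mathcal C,\mathcal S}\mathcal E_n(\mathcal C,\mathcal S)\;\asymp\;1\wedge\sqrt{\frac{\Phi(m,d)}{n}}.$$

*Proof outline for Theorem 2.* Two thirds of the codewords are placed on a very short segment, and the noise is orthogonal to that segment. These codewords never beat one another. The remaining third cut the same polyhedron out of all their cells, and this polyhedron can be chosen freely in $\mathbb R^{d-1}$. One dimension is spent on the segment, which is why the logarithm is obtained from $d=5$ onward.

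## III. Learning under a Power Constraint

### A. Problem Formulation

The class in Theorem 2 is built for the proof. In practice the learner is limited only by power, and might avoid the difficult codebooks altogether. Indeed, the noise used there for $d\ge3$ lies in a hyperplane, so a codebook on the orthogonal line makes no errors.

We therefore turn to the classes of [1, Prop. 2]. Let $\mathcal C_m$ be the class of all codebooks of size $m$ in the closed unit ball, and for $1\le r<\infty$ let
$$\mathcal S_r:=\{S:\ \zeta_{\min}(S)=1,\ \zeta_{\max}(S)\le r\}.$$
The case $r=1$ is Euclidean decoding.

### B. A Minimax Lower Bound

**Theorem 4.** *There are absolute constants $c>0$ and $m_0$ such that the following holds. Let $d\ge12$, $m\ge m_0$ and $\Lambda:=m^{4/d}\log m$. Then, for all $r\ge1$ and $n\ge1$,*
$$\mathcal E_n(\mathcal C_m,\mathcal S_r)\ge c\left(\frac1{\Lambda^2}\wedge\sqrt{\frac{dm}{\Lambda^3n}}\right).$$

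*Codes of bounded rate.* Suppose in addition that $m\le2^{\varrho d}$, so that $\Lambda\le2^{4\varrho}\log m$. Let $n^*(\varepsilon)$ be the least $n$ with $\mathcal E_n(\mathcal C_m,\mathcal S_r)\le\varepsilon$. By Theorems 1 and 4, there is $c_\varrho>0$ such that, for all $\varepsilon<c_\varrho/\log^2m$,
$$c_\varrho\,\frac{dm}{\varepsilon^2\log^3m}\le n^*(\varepsilon)\le c\,\frac{dm\log m}{\varepsilon^2}.$$
Thus ERM is optimal in this regime up to logarithmic factors.

*Proof outline.* We construct a noise distribution for which a large explicit family of codebooks is, in a limit, optimal among all of $\mathcal C_m$. These codebooks consist of *anchors*, equally spaced on a diameter, and *guards*, which form a tiny grid near a pole.

The noise has two components. The first is very large in directions orthogonal to the diameter, so that only the codewords which are extreme in the direction of the noise can be decoded. It rewards a full diameter of anchors and confines all other codewords to a thin cone. The second component forces the codewords in that cone to occupy distinct grid cells.

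The outermost guards then cause errors to all the anchors on a small set of noise directions. By a slight tilt in each unused coordinate, a guard chooses which half of these directions is lost. This yields nearly $dm$ binary choices, all of equal cost. After a small perturbation of the noise, the learner must estimate each of them. The main difficulty is to prove that no other codebook and decoder do better (Lemma 8).

## IV. Summary and Future Research

We have determined the worst-case generalization error for $d\ne4$, and the power-constrained sample complexity at bounded rate up to logarithmic factors. Three questions remain.

First, for $d=4$ our bounds differ by $\sqrt{\log m}$. Second, Theorem 4 loses logarithmic factors and a factor $m^{O(1/d)}$, and we do not know whether these losses are necessary. Third, Theorem 4 does not cover an average power constraint, or a decoder class with unbounded condition number.

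## Appendix: Proofs

### A. Preliminaries

Let $\mathcal P_{k,d}$ be the class of intersections of at most $k$ closed halfspaces of $\mathbb R^d$. We use the following known facts.

- **(F1)** $\mathrm{VC}(\mathcal P_{k,d})\le c\,dk\log(ek)$ for all $d$ [5], and $\mathrm{VC}(\mathcal P_{k,d})\le4k$ for $d\le3$ [6]. Hence $\mathrm{VC}(\mathcal P_{k,d})\le c\,v_d(k)$.
- **(F2)** $\mathrm{VC}(\mathcal P_{k,d})\ge c\,dk\log k$ for $d\ge4$ and $k\ge2$ [7, Thm. 1]. In addition, it is always at least $d+1$, and it is at least $k$ when $d\ge2$ (take points on a circle).
- **(F3)** Over a class of sets of VC dimension $v\ge1$, the expected maximal deviation between $\mu$ and its empirical measure is at most $c\sqrt{v/n}$ [12, Thm. 8.3.23].

Both converses use the next form of Assouad's argument.

**Lemma 5.** *Let $\rho_0$ and $\rho_{i,\pm}$, $i\in[K]$, be noise distributions, let $\lambda,\gamma\in(0,1]$, and put*
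$$\mu_0:=(1-\lambda)\rho_0+\frac{\lambda}{2K}\sum_{i=1}^K(\rho_{i,+}+\rho_{i,-}),\qquad g_i:=\mathbf p_{\rho_{i,+}}-\mathbf p_{\rho_{i,-}}.$$
*Suppose that for each $\sigma\in\{\pm1\}^K$ there is $H_\sigma\in\mathcal C\times\mathcal S$ with $\mathbf p_{\mu_0}(H_\sigma)\le\inf_{\mathcal C\times\mathcal S}\mathbf p_{\mu_0}+\eta$. Suppose also that $\mathbb E[\sigma_ig_i(H_\sigma)]\le-\gamma$ for all $i$, when $\sigma$ is uniform. Then*
$$\mathcal E_n(\mathcal C,\mathcal S)\ge\frac{\gamma^2}{12}\left(\lambda\wedge\sqrt{\frac{\lambda K}{n}}\right)-\eta.$$

*Proof.* Let $t:=\frac\gamma3\big(1\wedge\sqrt{K/(n\lambda)}\big)$. Draw $\sigma$ uniformly, and draw the samples from
$$\mu_\sigma:=\mu_0+\frac{\lambda t}{2K}\sum_i\sigma_i(\rho_{i,+}-\rho_{i,-}).$$
Let $\sigma$ and $\sigma'$ differ in one coordinate. Revealing the mixture component can only increase divergence, so
$$\mathrm{d_{KL}}(\mu_\sigma\|\mu_{\sigma'})\le\frac{\lambda t}{K}\log\frac{1+t}{1-t}\le\frac{3\lambda t^2}{K}.$$
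By Pinsker's inequality, the two laws of the samples are within total variation $t\sqrt{3n\lambda/(2K)}\le\gamma/2$. Since $|g_i|\le1$, conditioning on the other signs gives $\mathbb E[\sigma_ig_i(\hat H)]\ge-\gamma/2$ for any algorithm.

Finally, $\mathbf p_{\mu_\sigma}=\mathbf p_{\mu_0}+\frac{\lambda t}{2K}\sum_i\sigma_ig_i$, and so
$$\mathbb E\big[\mathbf p_{\mu_\sigma}(\hat H)-\mathbf p_{\mu_\sigma}(H_\sigma)\big]\ge-\eta+\frac{\lambda t\gamma}{4}.\qquad\blacksquare$$

### B. The Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $\Xi_k$ be the maximal deviation between $\mu$ and its empirical measure over $\mathcal P_{k,d}$. Apply (F1), (F3) and McDiarmid's inequality with failure probability $2^{-k}\delta$. As $k\le v_d(k)$, a union bound shows that, with probability at least $1-\delta$,
$$\Xi_k\le c\sqrt{\frac{v_d(k)}{n}}+\sqrt{\frac{\log(1/\delta)}{2n}}\qquad\text{for all }k\ge1.$$
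By (4), $|\mathbf p_\mu-\mathbf p_{\boldsymbol Z}|\le\frac1m\sum_j\Xi_{k_j}$. The function $\sqrt{v_d}$ is concave on $[1,\infty)$, being a geometric mean of two positive concave functions. Jensen's inequality gives the first claim.

For $d\ge3$, the second claim follows from $\bar k<m$. For $d=1$, $\bar k\le2$. For $d=2$, the pairs of Voronoi cells that share an edge form a simple planar graph on $m$ vertices, so $\bar k\le6$. $\blacksquare$

*Proof of Theorem 2.* Scaling the codewords and the noise together does not change (3). We may thus ignore the unit ball while constructing a finite class.

*Bounded $\underline\Phi$.* Place the codewords on the first axis, and let $\rho_{1,-}$ and $\rho_{1,+}$ be the point masses at $e_1$ and $2e_1$. At noise $se_1$ with $s>0$, a codeword is beaten exactly when the gap to its right neighbor is less than $2s$.

Let $p:=\lfloor(m-1)/2\rfloor$. Let $C_-$ have all gaps equal to $3$. Let $C_+$ have $p$ gaps equal to $1$, $p$ gaps equal to $5$, and any remaining gap equal to $3$. Both codebooks have error probability $(m-1)/(2m)$ under the equal mixture, and $\mathbb E[\sigma g_1(C_\sigma,I_d)]=-p/m\le-1/4$. Lemma 5 with $K=\lambda=1$ and $\eta=0$ gives $\mathcal E_n\ge c/\sqrt n$. This settles every case in which $\underline\Phi$ is bounded by an absolute constant, including $d\le2$.

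*Copying a polyhedron into many cells.* Let $d\ge3$ and $k:=\lfloor m/3\rfloor$. By (F2), $\mathcal P_{k,d-1}$ shatters a set $\{z_0,\dots,z_N\}$ with $N+1\ge c\,\underline\Phi(m,d)$ and $N+1\ge k$. By the first part we may assume that $N$ exceeds a large constant. Translate so that $z_0=0$.

Given $I\subset[N]$, take $k$ halfspaces whose intersection contains $z_0$ and exactly those other $z_i$ with $i\in I$. After enlarging them slightly, they are distinct and have no $z_i$ on their boundaries. As in [8], write them as $\{z:2\langle z,y_l\rangle\le\|y_l\|^2\}$, where $y_l\ne0$ is the reflection of the origin in the $l$th boundary. For small $s>0$, define
$$C_I:=\{(js,0):j\in[m-k]\}\cup\{(0,y_l):l\in[k]\}\subset\mathbb R\times\mathbb R^{d-1}.$$
At noise $(0,z_i)$, the first $m-k$ codewords do not beat one another. The codeword $(0,y_l)$ beats $(js,0)$ exactly when $2\langle z_i,y_l\rangle>\|y_l\|^2+j^2s^2$. For small $s$, therefore, none of the first $m-k$ codewords is beaten if $i\in I$, and all of them are beaten otherwise. The error probability at $(0,z_i)$ is thus at most $1/3$ for $i\in I$, and at least $2/3$ for $i\notin I$.

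*Equalizing the error probabilities.* Form $K':=\lfloor N/2\rfloor$ disjoint pairs of the points $(0,z_i)$, $i\in[N]$, and label the points of each pair $+$ and $-$. Let $\mu_0$ be uniform on these $2K'$ points. For $\sigma\in\{\pm1\}^{K'}$, let $C_\sigma:=C_I$, where $I$ selects the point labeled $\sigma_i$ from the $i$th pair. Then $\sigma_ig_i(C_\sigma,I_d)\le-1/3$ for every $i$.

The number $\mathbf p_{\mu_0}(C_\sigma,I_d)$ is a multiple of $1/(2K'm)$. Some value is therefore shared by at least $2^{K'}/(2K'm+1)$ sign vectors. Since $m\le6K'+9$ and $K'$ is large, this count exceeds
$$2^{K'}e^{-K'/8}\ge\sum_{i<K'/4}\binom{K'}{i}.$$
By the Sauer–Shelah lemma, these sign vectors realize every pattern on some set of $K:=\lceil K'/4\rceil$ coordinates.

Let $\mathcal C$ contain one of the corresponding codebooks for each pattern. All members of $\mathcal C$ have the same error probability under $\mu_0$. Apply Lemma 5 to these $K$ pairs, with $\lambda=K/K'\ge1/4$, $\gamma=1/3$ and $\eta=0$. $\blacksquare$

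### C. The Proof of Theorem 4

For $(C,S)\in\mathcal C_m\times\mathcal S_r$, we call $a_j:=Sx_j$ the *slope* of $x_j$. A difference of slopes $\Delta=a_{j'}-a_j$ has norm at most $2r$. Since $S\succeq I_d$, we have $\|\Delta\|^2\ge\|x_{j'}-x_j\|_S^2$, and hence
$$2\langle z,\Delta\rangle>\|\Delta\|^2\quad\Longrightarrow\quad x_{j'}\text{ beats }x_j\text{ at }z.\tag{5}$$

**The grid.** Let
$$D:=\lceil d/2\rceil\wedge\lceil\log_2m\rceil,\qquad F:=d-D-2,\qquad q:=2^{\lceil(\log_2m)/D\rceil},$$
$$T:=Dq^2,\qquad\epsilon:=\frac1{100T},\qquad\lambda:=\frac{\epsilon^2}{8}.$$
Then $F\ge d/4$. Also $T\le c\Lambda$, because $q^2<4m^{2/D}\le16m^{4/d}$.

Since $q^D\ge m$, there are powers of two $q_1,\dots,q_D\le q$ such that the box $Q:=\prod_i\{0,\dots,q_i-1\}$ satisfies $m/10<|Q|\le m/5$. The function $\|b\|^2$ takes at most $T$ values on $Q$. As in Behrend's construction [13], let $t_*$ be its most frequent value, and put
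$$\Gamma:=\{b\in Q:\|b\|^2\le t_*\},\qquad\Gamma_*:=\{b\in Q:\|b\|^2=t_*\},$$
$$N:=|\Gamma_*|,\qquad M:=m-|\Gamma|,\qquad\xi:=\frac1{M-1}.$$
For $m\ge64$ we have $D\ge6$, and so $T\le4m^{1/3}\lceil\log_2m\rceil$. For a large enough $m_0$, it follows that
$$N\ge\frac{m}{10T}\ge10,\qquad|Q|\le\frac M4,\qquad1\le\lambda M\le\frac N8.\tag{6}$$
In particular, $t_*\ge1$.

**The codebooks.** Write
$$x=(x^{\rm a},x^{\rm h},x^{\rm g},x^{\rm t})\in\mathbb R\times\mathbb R\times\mathbb R^D\times\mathbb R^F$$
for the anchor, height, grid and tilt coordinates, and let $x^\perp:=(x^{\rm h},x^{\rm g},x^{\rm t})$.

Choose positive scales $\theta=(\theta_1,\dots,\theta_d)$, any two of which differ by a factor of at least $d/\epsilon$. Take $\theta_i\ge4r$ outside the grid coordinates. Take the grid scales so small that their diagonal matrix $\Theta$ satisfies $\|\Theta b\|^2\le\epsilon/2$ on $Q$. Then choose $\tau>0$ with
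$$F\tau^2\le\frac\epsilon2,\qquad2\tau\sum_i\theta_i\le\epsilon\min_i\theta_i^2.\tag{7}$$

Let $\sigma=(\sigma_b)_{b\in\Gamma_*}$ with $\sigma_b\in\{\pm1\}^F$, and set $\sigma_b:=0$ for $b\in\Gamma\setminus\Gamma_*$. The codebook $C_\sigma\in\mathcal C_m$ consists of

- the $M$ anchors $(-1+2\xi j,0,0,0)$, for $0\le j<M$;
- the $|\Gamma|$ guards $(0,1-\epsilon,\Theta b,\tau\sigma_b)$, for $b\in\Gamma$.

Let $S_*:=\mathrm{diag}(1,r,1,\dots,1)$ and $H_\sigma:=(C_\sigma,S_*)$.

**The first noise component.** Parameterize $\mathbb R^{d-1}$ as $(rh,\Theta y,\tau v)$. Every linear form $\phi(h,y,v)$ is then the inner product with a unique vector $w_\phi\in\mathbb R^{d-1}$. For $b\in Q$ with $\|b\|^2\ge t_*$, let
$$\phi_b:=\langle b,y\rangle-\big(\|b\|^2-\tfrac14\big)h.$$
We assign probability weights to three families of forms.

- *Test forms:* $\phi_{b,l,\pm}:=\phi_b\mp v_l/2$, for $b\in\Gamma_*$ and $l\in[F]$. Each has weight $\lambda/(2NF)$.
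- *Exterior forms:* $\phi_b$, for $b\in Q\setminus\Gamma$. Each has weight $1/M$.
- *Box forms:* $-y_i-\epsilon h$ and $y_i-(q_i-\frac12)h$, for $i\in[D]$. They share the remaining weight equally. By (6), each has weight at least $1/(4D)$.

We evaluate these forms at the slope of a guard $b'$, whose parameters are $(h,y,v)=(1-\epsilon,b',\sigma_{b'})$. Every box form is negative there. Furthermore,
$$\phi_b=\langle b,b'\rangle-\|b\|^2+\tfrac14+e,\qquad\text{with }0\le e\le\tfrac1{100}.$$
If $b'\ne b$, then $\|b'\|\le\|b\|$ and integrality give $\langle b,b'\rangle\le\|b\|^2-1$. This proves the following property.

**(P)** Every test, exterior and box form is strictly negative at every guard, with one exception: $\phi_{b,l,s}$ is strictly positive at the guard $b$ when $s=-\sigma_{b,l}$.

Let $\nu_\phi$ be uniform on a closed ball centered at $w_\phi$. The radius is common to all forms, and is so small that the strict signs in (P) persist throughout these balls, for every $\sigma$. Let $\nu$ be the mixture of the $\nu_\phi$ with the weights above. For $R>0$, let $\mu_{\rm I}$ be the law of $(U,RW)$, where $U$ is uniform on $[-\xi,\xi]$ and $W\sim\nu$ is independent of $U$.

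**The second noise component.** Fix $L$ with $2Lr\epsilon>4r^2+2r\|\theta\|$. Let $\mu_{\rm II}$ be the law of
$$Le_2+\tfrac{1-\epsilon}{2}(\theta_1B_1,\dots,\theta_dB_d),$$
where $e_2$ is the height direction and the $B_i$ are independent uniform signs. This law has finite support and does not depend on $R$.

**Lemma 6.** *Let $(C,S)\in\mathcal C_m\times\mathcal S_r$, let $j\ne j'$, and let $\Delta=a_{j'}-a_j$. Under $\mu_{\rm II}$, the following hold.*

*(a) If $\Delta^{\rm h}\ge r\epsilon$, then $x_{j'}$ always beats $x_j$, and $x_j$ never beats $x_{j'}$.*

*(b) If $\Delta^{\rm h}\ge0$ and $|\Delta_i|\le(1-3\epsilon)\theta_i$ in every grid coordinate, then $x_{j'}$ beats $x_j$ with probability at least $1/4$.*

*Proof.* In case (a), $2\langle z,\Delta\rangle\ge2Lr\epsilon-2r\|\theta\|>4r^2\ge\|\Delta\|^2$. Both claims follow from (3) and (5).

In case (b), the bound $|\Delta_i|\le(1-3\epsilon)\theta_i$ holds in the other coordinates too, since there $\theta_i\ge4r$. Let $P:=\max_i\theta_i|\Delta_i|>0$. For every $i$,
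$$\Delta_i^2\le(1-3\epsilon)P\qquad\text{and}\qquad\Delta_i^2\le P\left(\frac{\theta_i^2}{P}\wedge\frac{P}{\theta_i^2}\right).$$
By the separation of scales, at most one of the numbers $\theta_i^2/P$ lies in $(\epsilon/d,d/\epsilon)$. Use the first bound for that index and the second bound for all others. This gives $\|\Delta\|^2\le(1-2\epsilon)P$.

With probability at least $1/4$, a fixed term of largest magnitude in $\sum_i\theta_iB_i\Delta_i$ is positive and the sum of the other terms is nonnegative. On that event, $2\langle z,\Delta\rangle\ge(1-\epsilon)P>\|\Delta\|^2$. $\blacksquare$

Let $\mu_0:=\frac23\mu_{\rm I}+\frac13\mu_{\rm II}$. Define the *scores*
$$\Sigma_{\rm I}:=m(1-\mathbf p_{\mu_{\rm I}}),\qquad\Sigma_{\rm II}:=m(1-\mathbf p_{\mu_{\rm II}}),\qquad\Sigma:=2\Sigma_{\rm I}+\Sigma_{\rm II}.$$
The first two are expected numbers of unbeaten codewords, and $\mathbf p_{\mu_0}=1-\Sigma/(3m)$. Put
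$$\Sigma^*:=2M+|\Gamma|-\lambda(M-1).$$
Let $\rho_{b,l,\pm}$ be the law of $(U,RW)$ when $W\sim\nu_{\phi_{b,l,\pm}}$, and define $g_{b,l}$ as in Lemma 5.

**Lemma 7.** *For all large $R$ and all $\sigma$, we have $\Sigma(H_\sigma)=\Sigma^*$ and $\sigma_{b,l}\,g_{b,l}(H_\sigma)=-(M-1)/m\le-1/2$.*

*Proof.* Under $\mu_{\rm I}$, anchors do not beat one another, because $|U|\le\xi$. Let $R$ be large. If the selected form is negative at all guards, then exactly the $M$ anchors are unbeaten. Otherwise, by (P), it is positive at exactly one guard, and only that guard is unbeaten. The second case occurs for exactly one sign in each pair of test forms. This gives the value of $g_{b,l}$, and $\Sigma_{\rm I}=M-\frac\lambda2(M-1)$.

Under $\mu_{\rm II}$, Lemma 6(a) shows that every anchor is beaten and that no anchor beats a guard. For the slope difference $\Delta$ of two guards $b\ne b'$, integrality and (7) give
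$$2\langle z,\Delta\rangle\le(1-\epsilon)\|\Theta(b'-b)\|^2+2\tau\sum_i\theta_i\le\|\Theta(b'-b)\|^2.$$
The right side is at most their squared $S_*$-distance. So no guard is beaten, and $\Sigma_{\rm II}=|\Gamma|$. $\blacksquare$

The next lemma shows that the pairs $H_\sigma$ are asymptotically optimal in the entire class.

**Lemma 8.** $\displaystyle\limsup_{R\to\infty}\ \sup_{\mathcal C_m\times\mathcal S_r}\Sigma\le\Sigma^*.$

*Proof.* Suppose otherwise. By compactness, there is a sequence $R\to\infty$ of pairs $(C_R,S_R)$ along which $x_{j,R}\to x_j$, $S_R\to S\in\mathcal S_r$, and the scores converge to limits with $\Sigma>\Sigma^*$. From now on, $\Sigma_{\rm I}$, $\Sigma_{\rm II}$ and $\Sigma$ denote these limits, and $a_j:=Sx_j$. The limit points $x_j$ need not be distinct.

Partition $[m]$ into *groups* according to the value of $a_j^\perp$. The *capacity* of a group $G$ is
$$\mathrm{cap}(G):=\frac1{2\xi}\,\mathrm{Leb}\Big(\bigcup_{j\in G}[x_j^{\rm a}-\xi,\;x_j^{\rm a}+\xi]\Big).$$
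It is at most $M$, and at most the number of distinct limit points in $G$.

Let $A$ be a group of maximal capacity, and write $\mathrm{cap}(A)=M-u$. Let $A'\subset A$ contain one index for each distinct limit point of $A$, and let $J:=[m]\setminus A'$. Then
$$|J|\le|\Gamma|+u.\tag{8}$$

Define $(h_j,y_j,v_j)$ by $a_j^\perp-a_A^\perp=(rh_j,\Theta y_j,\tau v_j)$, where $a_A^\perp$ is the common value on $A$. The *cell* of $j$ is the vector $b\in\mathbb Z^D$ with
$$b_i=\left\lfloor\frac{y_{j,i}+2\epsilon}{1-3\epsilon}\right\rfloor.$$
A cell is *occupied* if it is the cell of some $j\in J$. Let $\omega$ be the number of occupied cells, and let $E:=|J|-\omega$.

*Step 1: the first score.* For almost every $w$, the maximizers of $\langle w,a_j^\perp\rangle$ form a single group $G(w)$. We claim that
$$\Sigma_{\rm I}\le\int\mathrm{cap}(G(w))\,\nu(\mathrm dw).\tag{9}$$
Write the channel output as $(s,Rw)$, and let $f$ be the density of $\nu$. When codeword $j$ is sent, the density of $(s,w)$ is
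$$\tfrac1{2\xi}\,\mathbb 1\{|s-x_{j,R}^{\rm a}|\le\xi\}\,f(w-x_{j,R}^\perp/R).$$
By continuity of translations, it converges in $L^1$ to $f_j(s,w):=\frac1{2\xi}\mathbb 1\{|s-x_j^{\rm a}|\le\xi\}f(w)$.

Let $\Omega_{j,R}$ be the closed decision region of $j$ in these coordinates. These regions overlap only in null sets. The decoder maximizes $R\langle w,a_{j,R}^\perp\rangle+O(1)$. So for almost every $(s,w)$, and all large $R$, the point $(s,w)$ lies in $\Omega_{j,R}$ only if $j\in G(w)$. Therefore
$$\limsup_R\sum_j\mathbb 1_{\Omega_{j,R}}f_j\le\max_{j\in G(w)}f_j\qquad\text{almost everywhere.}$$
The reverse Fatou lemma, with dominating function $\sum_jf_j$, gives (9).

Let $\kappa:=\nu\{w:G(w)\ne A\}$. A group other than $A$ is contained in $J$ and lies in a single cell, so it has at most $E+1$ members. By (9),
$$\Sigma_{\rm I}\le(1-\kappa)(M-u)+\kappa\big[(M-u)\wedge|J|\wedge(E+1)\big].\tag{10}$$

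*Step 2: the second score.* Two indices in the same cell satisfy $|y_{j,i}-y_{j',i}|<1-3\epsilon$ for all $i$. For large $R$, Lemma 6(b) thus applies to them, in the order of their slope heights. Among the members of $J$ in a given cell, all but a highest one are then beaten with probability at least $1/4$. So $J$ contributes at most $|J|-E/4$ to $\Sigma_{\rm II}$.

The limit slopes of two members of $A'$ differ by $(\Delta^{\rm a},0,0,0)$, with $0<|\Delta^{\rm a}|\le2r$. Every $z$ in the finite support of $\mu_{\rm II}$ has $|z^{\rm a}|>r$. Hence the member of $A'$ that maximizes $z^{\rm a}a_j^{\rm a}$ satisfies the strict inequality in (5) against all the other members. This persists for large $R$, so $A'$ contributes at most $1$. By Lemma 6(a), it contributes nothing if some $h_j>\epsilon$. With $\chi:=\mathbb 1\{\max_jh_j\le\epsilon\}$, we obtain
$$\Sigma_{\rm II}\le|J|-\frac E4+\chi.\tag{11}$$

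*Step 3: $u$ and $\kappa$ are small.* By (8), (10) and (11), $\Sigma\le2M+|\Gamma|+1-u$. Since $\Sigma>\Sigma^*$ and $\lambda M\ge1$, we get $u<2\lambda M$.

It follows that $M-u\ge7M/8$ and $|J|\le3M/8$. Now (10) gives $\Sigma_{\rm I}\le M-u-\kappa M/2$, and so $\Sigma\le2M+|\Gamma|+1-\kappa M$. Hence $\kappa<2\lambda$.

*Step 4: all cells lie in $Q$.* By the definition of capacity, $A$ contains two points at distance at least
$$2\xi(M-1-u)\ge2(1-4\lambda).$$
Both lie in the unit ball. By the parallelogram law, their midpoint $\bar x$ satisfies $\|\bar x\|^2\le8\lambda=\epsilon^2$. Since $(S\bar x)^\perp=a_A^\perp$, we get $rh_j\le\|S(x_j-\bar x)\|\le r(1+\epsilon)$ for all $j$.

Suppose that a form $\phi$ is positive at $(h_j,y_j,v_j)$. The law $\nu_\phi$ is symmetric about $w_\phi$. So with $\nu_\phi$-probability at least $1/2$ we have $\langle w,a_j^\perp-a_A^\perp\rangle>0$, and then $G(w)\ne A$. For a box form this would give $\kappa\ge1/(8D)>2\lambda$. All box forms are therefore nonpositive at every $j$. Adding the two box forms of one coordinate shows that $h_j\ge0$. Altogether,
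$$0\le h_j\le1+\epsilon,\qquad-2\epsilon\le y_{j,i}\le\big(q_i-\tfrac12\big)h_j.\tag{12}$$
Since $\epsilon q\le1/100$, the cell of every $j$ belongs to $Q$.

Suppose that $\chi=1$. Then (12) puts every $j$ in the cell $0$, so $\omega\le1$ and $\Sigma_{\rm II}\le\frac34|J|+\frac54$. By (6), (8) and (10),
$$\Sigma\le2M+|\Gamma|-\frac{|\Gamma|-5}{4}\le2M+|\Gamma|-\frac N8\le\Sigma^*.$$
This is a contradiction, so $\chi=0$.

*Step 5: the cost of the outer cells.* Let $j$ occupy a cell $b$ with $\|b\|^2\ge t_*$. Then $y_{j,i}\ge(1-3\epsilon)b_i-2\epsilon$ and $\sum_ib_i\le\|b\|^2$. With (12), this gives
$$\phi_b(h_j,y_j,v_j)\ge(1-5\epsilon)\|b\|^2-(1+\epsilon)\big(\|b\|^2-\tfrac14\big)\ge\tfrac14-6\epsilon T>0.$$
If $b\notin\Gamma$, the symmetry argument of Step 4 shows that the exterior form $\phi_b$ contributes at least $1/(2M)$ to $\kappa$. If $b\in\Gamma_*$, the equal mixture of the laws $\nu_{\phi_{b,l,\pm}}$ is also symmetric about $w_{\phi_b}$. The test forms of $b$ therefore contribute at least $\lambda/(2N)$, whatever the tilt $v_j$ is.

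Let $\alpha$ be the number of unoccupied cells in $\Gamma_*$, and let $\beta$ be the number of occupied cells in $Q\setminus\Gamma$. Then
$$\kappa\ge\frac\lambda2\Big(1-\frac\alpha N\Big)+\frac{\beta}{2M},\qquad\omega\le|\Gamma|-\alpha+\beta.\tag{13}$$

Since $\kappa\le1/16$ and $\chi=0$, the bounds (10) and (11) give
$$\Sigma\le2M-2\kappa(M-1)-u+|J|-\frac E8.$$
By (8) and (13),
$$|J|-\frac E8=\frac78|J|+\frac\omega8\le|\Gamma|+u-\frac{\alpha-\beta}{8}.$$
Substituting this bound, and the bound on $\kappa$ from (13), yields
$$\Sigma\le\Sigma^*+\alpha\Big(\frac{\lambda M}{N}-\frac18\Big)-\beta\Big(\frac{M-1}{M}-\frac18\Big)\le\Sigma^*,$$
where the last inequality uses (6). This contradiction proves the lemma. $\blacksquare$

*Proof of Theorem 4.* Fix $\eta>0$. By Lemmas 7 and 8, for large $R$ every $H_\sigma$ is within $\eta$ of the infimum of $\mathbf p_{\mu_0}$ over $\mathcal C_m\times\mathcal S_r$.

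Apply Lemma 5 with $\gamma=1/2$ to the $K=NF$ pairs $\rho_{b,l,\pm}$, whose total weight in $\mu_0$ is $2\lambda/3$. Letting $\eta\to0$ gives
$$\mathcal E_n(\mathcal C_m,\mathcal S_r)\ge c\left(\lambda\wedge\sqrt{\frac{\lambda NF}{n}}\right).$$
The theorem follows from $\lambda\asymp T^{-2}$, $N\ge m/(10T)$, $F\ge d/4$ and $T\le c\Lambda$. $\blacksquare$
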